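\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\D{\mathcal{D}'}
\def\A{\mathcal{A}}
\def\eps{\varepsilon}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1: }}{\hfill$\square$\vspace{2mm}}

\begin{document}

\begin{frontmatter}

\title{Resonant cascades and global hypoellipticity of sums of squares on $\T^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petronilho conjectured that a sum of squares of real vector fields on $\T^d$ is globally hypoelliptic as soon as one of the fields is constant and Diophantine. We disprove this for smooth fields in every dimension $d\geq2$, and for real-analytic fields in large dimension. The analytic example is elliptic along the leaves of a linear foliation by planes. It comes from a Fourier analysis in which finitely many modes generate an infinite sequence of resonant ones. As an application, we obtain a planar Brownian motion, with a trigonometric polynomial drift of Diophantine frequencies, which is subdiffusive and has no absolutely continuous invariant measure on the torus.
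\end{abstract}

\begin{keyword}
Global hypoellipticity, sums of squares, small divisors, Fourier analysis, quasi-periodic diffusions
\MSC[2020] Primary 35H10, 35B65, 35B27, 60K37
\end{keyword}

\end{frontmatter}

\section{Introduction}

The regularity theory of the operators
\begin{equation}\label{P}
P=-\sum_{j=1}^m X_j^2,
\end{equation}
where the $X_j$ are smooth real vector fields, starts with H\"ormander's theorem \cite{Hor}: $P$ is hypoelliptic if the fields and their brackets span every tangent space. On the torus $\T^d=\R^d/2\pi\Z^d$ one may ask for less. An operator $P$ is \textit{globally hypoelliptic} if $u\in\D(\T^d)$ and $Pu\in C^\infty(\T^d)$ imply $u\in C^\infty(\T^d)$. This property does not require brackets. By \cite{GW}, a constant field $\omega\cdot\partial$ has it exactly when $\omega$ is \textit{Diophantine}, that is, when
\begin{equation}\label{dio}
|\omega\cdot k|\geq c\|k\|^{-\tau},\qquad k\in\Z^d\setminus\{0\},
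\end{equation}
for some $c,\tau>0$. Conditions of this kind govern the global hypoellipticity of \eqref{P} in several classes where the fields commute or the coefficients are independent of some variables, see \cite{AFR,HP,HPS,Pet}. Petronilho conjectured that no such structure is needed (\cite{Pet}, see also \cite{Alb}):

\begin{quote}
\textit{If in some coordinates on $\T^d$ one has $X_1=\omega\cdot\partial$ with $\omega$ Diophantine, then $P$ is globally hypoelliptic, whatever the fields $X_2,\dots,X_m$ are.}
\end{quote}

Our purpose is to disprove this conjecture, both for smooth and for real-analytic fields. The smooth example is short and uses a coefficient that vanishes on an interval. Analytic fields cannot degenerate in this way. Indeed, a covector that annihilates all the brackets $(\mathrm{ad}\,X_1)^iX_j$ at one point annihilates the $X_j$ along a dense line, hence everywhere. So H\"ormander's condition holds along the leaves of a linear foliation, and one is left with a problem of small divisors. We show that the conjecture fails even when $P$ is elliptic along the leaves.

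Let us describe the mechanism. Up to a nonvanishing factor, our analytic operator is
\begin{equation}\label{L}
L=\Delta+b\cdot\nabla,
\end{equation}
where $\Delta$ and $\nabla$ act along a dense plane in $\T^{2N}$ and $b$ is a trigonometric polynomial. A periodic drift $b=(F'(x_1),G(x_1))$ in the plane produces the mean velocity $\int Ge^F/\int e^F$ in the direction $x_2$. If $b$ consists of two waves of relative amplitude $\eps$, with frequencies in the ratio $9:1$, this velocity has order $\eps^{10}$ and depends on their relative phase. If the ratio is only close to $9:1$, the relative phase varies slowly, and the velocity becomes a new wave of much lower frequency. We choose Fourier modes $k_n$ so that $k_n$ and $k_{n+1}$ create $k_{n+N}$ in this way. We then tune the first $N$ amplitudes so that the cascade neither dies out nor blows up.

Our Fourier analysis resembles the discretization used by de \'Avila Silva and Cappiello \cite{AC} for time-periodic evolution operators. One expands in the eigenfunctions of a model operator and reads regularity off the coefficients. Singular solutions are then assembled, as in \cite{GW}, from a sequence of nearly resonant modes. In \cite{AC} the modes are uncoupled, and such a sequence is harmful only under a Liouville type condition. Here the coupling feeds the resonant modes, and polynomially small divisors are enough. To control the coupling we eliminate one frequency scale at a time, in the manner of \cite{BCFS,BGK}. The picture of a critical cascade of resonances comes from the renormalization theory of the breakup of invariant tori \cite{ED,Koch}. In our case $\eps$ is exponentially small in $N$, so the critical regime is within reach of perturbation theory. The smooth example rests on a different phenomenon, found by Barrett \cite{Bar} and Christ \cite{Chr1,Chr2} for worm domains and related model operators.

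Section \ref{sec-module} contains the construction. We first introduce the frequencies. In Subsection \ref{sec-elim} we set up and estimate the elimination scheme, and in Subsection \ref{sec-res} we compute the resonant term and choose the amplitudes (Theorem \ref{thm-tune}). Section \ref{sec-GH} contains the counterexamples: Theorem \ref{thm-smooth} for smooth fields, and our main result, Theorem \ref{thm-main}, for analytic ones. Finally, Theorem \ref{thm-diff} shows that the diffusion generated by $L$ travels a distance $O(t^\nu)$ in time $t$, with $\nu<1/2$, and has no absolutely continuous invariant probability measure.

The last result should be compared with what is known on smooth quasi-periodic media with Diophantine frequencies. An invariant density and a nondegenerate central limit theorem are available for operators in divergence form \cite{Koz}, and for random walks on a line or a strip \cite{Ali,DG,Sin}. Anomalous behavior was constructed in \cite{DFS}, but for Liouville frequencies. To our knowledge, it was not known whether the Diophantine results extend to general drifts in the plane. Theorem \ref{thm-diff} shows that they do not.

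\section{The module $\Gamma$ and the operators $V_l$}\label{sec-module}

Throughout, $N$ is a sufficiently large even integer. Constants $C$ and the symbols $O(\cdot)$, $o(\cdot)$ are uniform in $N$ and in the levels and amplitudes introduced below, and $o(\cdot)$ refers to $N\to\infty$. We identify $\R^2$ with $\C$ and write $\xi\cdot\xi'$ for the real scalar product.

Let $\zeta=e^{i\pi/3}$, $\mathcal O=\Z[\zeta]$, and let $U$ be the group of sixth roots of unity. A nonzero element of $\mathcal O$ either lies in $U$ or has modulus at least $\sqrt3$. Put $\zeta_n=\zeta$ for even $n$ and $\zeta_n=\bar\zeta$ for odd $n$. Let $\Gamma\cong\Z^{2N}$ be the free $\mathcal O$-module with basis $k_0,\dots,k_{N-1}$, and define $k_n\in\Gamma$ for all $n\in\Z$ by
\begin{equation}\label{rec}
k_n-9k_{n+1}=\zeta_nk_{n+N}.
\end{equation}
Any $N$ consecutive $k_n$ form a basis.

By the intermediate value theorem there is $r\in(0,1/9)$ with $9r=|1-\zeta r^N|$. Note that $r\to1/9$ as $N\to\infty$. Set
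$$
\kappa_{2j}=r^{2j},\qquad \kappa_{2j+1}=r^{2j}(1-\zeta r^N)/9 .
$$
Then $|\kappa_n|=r^n$ and $\kappa_{n+N}=r^N\kappa_n$, and the $\kappa_n$ satisfy \eqref{rec}. Hence there is an $\mathcal O$-linear map $\Gamma\ni k\mapsto\xi_k\in\C$ with $\xi_{k_n}=\kappa_n$ for all $n$. Its image is dense. Our small parameters are
$$
\eps=r^{N/9},\qquad \delta=\eps^{0.8}.
$$

For an integer $l\geq0$, called a \textit{level}, write $k=\sum_{j=0}^{N-1}m_jk_{l-5+j}$ with $m_j\in\mathcal O$, and define
\begin{equation}\label{norm}
|k|_l=\sum_{j=0}^{N-1}c_j|m_j|,\qquad c_j=0.999\,(1-r^j)+\frac{6j}N .
\end{equation}
This function is subadditive. We have $c_0=0$, $0.88\leq c_j\leq7$ for $j\geq1$, $c_4\geq0.998$, and $c_j\geq0.9989$ for $j\geq5$. Also $\eps^{6/N}=r^{2/3}$. We put $M_l(k)=\sum_{j\geq1}|m_j|$.

\begin{lemma}\label{lem-norm}
Let $k\neq0$ and $|\xi_k|\leq r^l$.
\begin{itemize}
\item[i)] We have $(1-r^5)|m_0|\leq\sum_{j\geq1}r^j|m_j|$. Either $M_l(k)\geq\sqrt3$, or $k\in Uk_p$ with $l\leq p\leq l+N-6$. In both cases $|k|_l\geq0.9989$.
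\item[ii)] We have $|k|_{l+1}\leq|k|_l-6M_l(k)/N$, and
$$1+|k|_{l+1}\leq\Big(1-\frac3{4N}\Big)(1+|k|_l).$$
\end{itemize}
\end{lemma}

\begin{proof}
The hypothesis gives $|m_0|\leq r^5+\sum_{j\geq1}r^j|m_j|$. Since $m_0=0$ or $|m_0|\geq1$, the first inequality follows. If $M_l(k)<\sqrt3$, it forces $m_0=0$, so that $k$ has a single nonzero coordinate, which is a unit. This proves i).

By \eqref{rec}, the coordinates of $k$ at level $l+1$ are
$$(9m_0+m_1,\ m_2,\ \dots,\ m_{N-1},\ \zeta_{l-5}m_0).$$
Since $c_0=0$ and $c_j-c_{j-1}\geq7.9r^j+6/N$, item i) gives
$$
|k|_l-|k|_{l+1}=\sum_{j\geq1}(c_j-c_{j-1})|m_j|-c_{N-1}|m_0|\geq\frac6NM_l(k).
$$
The last claim follows because $1+|k|_l\leq8M_l(k)$.
\end{proof}

\begin{corollary}\label{cor-dio}
For every $k\neq0$ we have $|\xi_k|\geq(1+|k|_0)^{-4N}$.
\end{corollary}

\begin{proof}
If $|\xi_k|\leq r^l$ with $l\geq0$, then ii) at the levels $0,\dots,l$ gives $l+1\leq\frac{4N}3\log(1+|k|_0)$. Take the largest such $l$ and use $\log(1/r)<3$.
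\end{proof}

Two more facts on $\Gamma$ will isolate the resonant interaction. For $p\geq0$ let $\pi_p(k)$ be the coefficient of $k_p$ in $k$. It is taken in the basis $k_0,\dots,k_{N-1}$ if $p<N$, and in the basis $k_{p-N+1},\dots,k_p$ if $p\geq N$.

\begin{lemma}\label{lem-tag}
If $n\geq0$, $|\xi_k|\leq2r^{n+3}$ and $\pi_{n+N}(k)\neq0$, then $|k|_{n+1}\geq9.9$.
\end{lemma}

\begin{proof}
Suppose not. Then the coordinates $m_j$ at level $n+1$ have modulus at most $12$, where Lemma \ref{lem-norm} is used for $m_0$. Eliminating $k_{n-4},\dots,k_{n-1}$ by \eqref{rec}, we find
$$
k=Ak_n+\sum_{j\geq5}m_jk_{n-4+j}+k',\qquad A=\sum_{j\leq4}9^{4-j}m_j,
$$
where $k'$ is a combination of $k_{n+N-4},\dots,k_{n+N-1}$ with bounded coefficients. Thus $\zeta_nA=\pi_{n+N}(k)\neq0$, and $|A|\leq2r^3+o(1)+r\sum_{j\geq5}|m_j|$. It follows that $\sum_{j\geq5}|m_j|\geq9|A|-0.03$. Either $|m_4|\geq1$, or $m_4=0$ and then $|A|\geq9$. In both cases $|k|_{n+1}\geq0.998\cdot9.97>9.9$, a contradiction.
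\end{proof}

\begin{lemma}\label{lem-gap}
Let $\max(0,n-N/2)\leq l\leq n$ and
\begin{equation}\label{S}
S=\{ik_n-jk_{n+1}:\ i=0,1,\ \ j=0,\dots,9\}\setminus\{0\}.
\end{equation}
If $k\in S$, $k'\notin S\cup\{0\}$ and $|\xi_{k'}|\leq r^l$, then $|k'|_l+|k-k'|_l\geq|k|_l+0.1$.
\end{lemma}

\begin{proof}
The vectors $k_n,k_{n+1}$ belong to the basis of level $l$, in positions $j\geq5$. Let $m_j,m_j'$ be the coordinates of $k,k'$. If $m'_j$ lay on the real segment from $0$ to $m_j$ for every $j\geq1$, Lemma \ref{lem-norm} would give $m_0'=0$, and so $k'\in S\cup\{0\}$. Hence $m_j'$ is off that segment for some $j\geq1$. It is then an integer, or $|\Im m_j'|\geq\sqrt3/2$. As $|m_j|\leq9$, we get $|m_j'|+|m_j-m_j'|-|m_j|\geq\sqrt{84}-9>0.16$. Now use $c_j\geq0.88$.
\end{proof}

\subsection{Fourier expansion and elimination of the high frequencies}\label{sec-elim}

We regard $\Gamma$ as the dual group of $\T^{2N}$, with characters $e_k(\theta)=e^{i\langle k,\theta\rangle}$. Define the linear map $\Omega:\R^2\to\R^{2N}$ by $\langle k,\Omega x\rangle=\xi_k\cdot x$. Let $\nabla$ and $\Delta$ act on functions on $\T^{2N}$ along the planes $x\mapsto\theta+\Omega x$, so that
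$$\nabla e_k=i\xi_ke_k,\qquad \Delta e_k=-|\xi_k|^2e_k.$$
A function $g(\xi)$ is identified with the multiplier $e_k\mapsto g(\xi_k)e_k$.

Put $r_l=r^{l+2}$. A \textit{symbol of level $l$} is a real $C^3$ function $\sigma$ on the disc $|\xi|\leq r_l$ with $\sigma(0)=0$. We set
$$
\|\sigma\|_l=\max_{1\leq i\leq3}\ r_l^{\,i-2}\sup_{|\xi|\leq r_l}|\nabla^i\sigma(\xi)|.
$$
Then $|\sigma(\xi)|\leq r_l|\xi|\,\|\sigma\|_l$, and removing the linear part of $\sigma$ does not increase its norm. Moreover,
\begin{equation}\label{scale}
\|\sigma\|_{l+1}\leq
\begin{cases}
r^{-1}\|\sigma\|_l&\text{always},\\
\|\sigma\|_l&\text{if }\sigma=O(|\xi|^2),\\
r\|\sigma\|_l&\text{if }\sigma=O(|\xi|^3).
\end{cases}
\end{equation}
A family of symbols $V=(\sigma_k)_{k\in\Gamma}$ acts by $Ve_{k'}=\sum_k\sigma_k(\xi_{k'})e_{k+k'}$. We use the norms
$$
\|V\|_l=\sum_k\|\sigma_k\|_l,\qquad \|V\|^*_l=\sum_k\eps^{-|k|_l}\|\sigma_k\|_l .
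$$

Fix a smooth radial function $0\leq\chi\leq1$, equal to $1$ for $|\xi|\leq1/2$ and compactly supported in $|\xi|<1$. Let
$$
\chi_0=1,\qquad\chi_l(\xi)=\chi(\xi/r_l)\ \ (l\geq1),\qquad g_l(\xi)=\frac{\chi_l(\xi)-\chi_{l+1}(\xi)}{|\xi|^2}.
$$

Let $(a_p)_{p\geq0}$ be complex numbers with $|a_p|\leq20$, called \textit{amplitudes}. We construct a family $V_l$ of level $l$ for each $l\geq0$. The nonzero symbols of $V_0$ are the linear functions, defined on all of $\R^2$,
\begin{equation}\label{lin}
\sigma_k(\xi)=\eps\,(a_p\xi_k)\cdot\xi,\qquad k\in Uk_p,
\end{equation}
for $0\leq p<N$. In other words, $V_0=b\cdot\nabla$, where
\begin{equation}\label{drift}
b(\theta)=\eps\sum_{p=0}^{N-1}\ \sum_{k\in Uk_p}a_p\xi_k\,\sin\langle k,\theta\rangle\ \in\R^2 .
\end{equation}

Every $V_l=(\sigma_k)$ will satisfy $\sigma_{\eta k}(\eta\xi)=\sigma_k(\xi)$ for $\eta\in U$, and $\sigma_0=O(|\xi|^3)$. Given $V_l$, let $W_l=\sum_{s\geq0}(V_lg_l)^sV_l$. Its symbols are
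\begin{equation}\label{W}
w_k(\xi)=\sum_{s\geq0}\ \sum_{k^0+\dots+k^s=k}\sigma_{k^0}(\xi)\prod_{t=1}^s(\sigma_{k^t}g_l)(\xi+\xi_{k^0}+\dots+\xi_{k^{t-1}}).
\end{equation}
Since $w_0$ is $U$-invariant, $w_0=-z_l|\xi|^2+O(|\xi|^3)$ for some real $z_l$. We call $k$ \textit{retained} if $|\xi_k|\leq2r_{l+1}$. For retained $k$ put
$$
\tilde\sigma_k=\frac{w_k}{1+z_l\chi_{l+1}}\quad(k\neq0),\qquad \tilde\sigma_0=\frac{w_0+z_l|\xi|^2}{1+z_l\chi_{l+1}},
$$
and put $\tilde\sigma_k=0$ otherwise. Define $\hat a_{l+N}\in\C$ by
\begin{equation}\label{ahat}
\nabla\tilde\sigma_{k_{l+N}}(0)=\eps\,\hat a_{l+N}\,\kappa_{l+N}.
\end{equation}
Finally, $V_{l+1}$ is obtained from $(\tilde\sigma_k)$ by a \textit{reset}: for $k\in Uk_{l+N}$, the linear part of $\tilde\sigma_k$ is replaced by \eqref{lin} with $p=l+N$. In the end the amplitudes will be chosen so that the resets change nothing.

For $0\leq i\leq3$ we have $|\nabla^i(\sigma_kg_l)|\leq Cr_l^{-i}\|\sigma_k\|_l$ on $\R^2$. When $l=0$ this uses the linearity of $\sigma_k$. Therefore, if $\|V_l\|_l$ is small, the series \eqref{W} converges and $|z_l|\leq C\|V_l\|_l^2$. Moreover, for retained $k$ the difference $q_k=\tilde\sigma_k-\sigma_k$ satisfies
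\begin{equation}\label{q}
\|q_k\|_{l+1}\leq\sum_{s\geq1}C^s\sum_{k^0+\dots+k^s=k}\ \prod_{t=0}^s\|\sigma_{k^t}\|_l+C\|V_l\|_l^2\,\|\sigma_k\|_l .
\end{equation}

All the modes of $V_l$ satisfy $|\xi_k|\leq r^l$. We call $p$, and the modes in $Uk_p$, \textit{principal} at level $l\geq1$ if $l+2\leq p\leq l+N-1$, and at level $0$ if $0\leq p<N$. Write $V_l=B_l+R_l$, where $B_l$ consists of the linear parts of the symbols of the principal modes.

\begin{proposition}\label{prop-bounds}
For any amplitudes, $V_l=(\sigma_k)$ is defined for all $l$, and
\begin{align}
&|\nabla\sigma_{k_p}(0)-\eps a_p\kappa_p|\leq\eps^{1.6}r^p\quad\text{for principal }p,\label{H1}\\
&\|R_l\|_l^*\leq\eps^{0.0015},\qquad\|\sigma_0\|_l\leq\eps^{1.5}.\label{H2}
\end{align}
Consequently,
\begin{equation}\label{H3}
\begin{gathered}
\|V_l\|_l^*\leq C\eps^{0.001},\qquad\sum_k(1+|k|_l)\|\sigma_k\|_l\leq\delta,\\
\|B_l\|_l\leq C\eps,\qquad\|R_l\|_l=o(\eps).
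\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
We first deduce \eqref{H3} from \eqref{H1} and \eqref{H2}. The mode $k_p$ of $B_l$ has norm at most $C\eps r^{p-l}$. If $p\leq l+N-6$, its weight $\eps^{-|k_p|_l}$ is at most $C\eps^{-0.999}r^{-2(p-l)/3}$. For the remaining five values of $p$, the norm is at most $C\eps^{10}$, and by \eqref{rec} the weight is at most $C\eps^{-9.99}$. So $\|B_l\|_l^*\leq C\eps^{0.001}$. The other bounds follow, because $|k|_l\geq0.9989$ for the nonzero modes of $V_l$.

The estimates \eqref{H1} and \eqref{H2} are trivial for $l=0$. Assume them up to level $l$. Let $k$ be retained, and let $\rho$ be a symbol of level $l$. Assume that $\rho=O(|\xi|^3)$ if $k=0$, and that $\rho=O(|\xi|^2)$ if $M_l(k)=1$. Then
\begin{equation}\label{contr}
\eps^{-|k|_{l+1}}\|\rho\|_{l+1}\leq r^{0.154}\,\eps^{-|k|_l}\|\rho\|_l .
\end{equation}
Indeed, \eqref{scale} and Lemma \ref{lem-norm} give the factor $r$ if $k=0$, the factor $r^{2/3}$ if $M_l(k)=1$, and the factor $r^{2/\sqrt3-1}$ if $M_l(k)\geq\sqrt3$.

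Retained modes with $M_l(k)=1$ are principal, so \eqref{contr} applies to the symbols of $R_l$. By \eqref{q}, subadditivity and Lemma \ref{lem-norm},
$$\sum_{k\text{ retained}}\eps^{-|k|_{l+1}}\|q_k\|_{l+1}\leq C\eps^{0.002},\qquad\|q_0\|_{l+1}\leq C\delta^2.$$
Hence $\|R_{l+1}\|^*_{l+1}\leq r^{0.154}\eps^{0.0015}+C\eps^{0.002}$ and $\|\tilde\sigma_0\|_{l+1}\leq r\eps^{1.5}+C\eps^{1.6}$. This gives \eqref{H2} at level $l+1$.

The estimate \eqref{H1} at level $l+1$ holds for $p=l+N$ by the reset. Let $l+3\leq p<l+N$, and let $i_0=\max(0,p-N+1)$ be the first level at which $p$ is principal. For $i_0\leq i\leq l$, let $T_i$ be the sum of the norms $\|\cdot\|_i$ of those symbols of $V_i$ whose modes satisfy $\pi_p(k)\neq0$. If $p<N$, then $T_0\leq C\eps r^p$. If $p\geq N$, then $T_{i_0}\leq\eps^{9.9}$ by Lemma \ref{lem-tag}. In both cases $T_{i_0}\leq C\eps^{0.9}r^{p-i_0}$.

If $\pi_p(k^0+\dots+k^s)\neq0$, then $\pi_p(k^t)\neq0$ for some $t$. So \eqref{q} shows that, in the step from $i$ to $i+1$,
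$$\sum_{\pi_p(k)\neq0}\|q_k\|_{i+1}\leq C\delta T_i.$$
The reset adds at most $C\eps^{10}$. Therefore $T_{i+1}\leq r^{-1}(1+C\delta)T_i+C\eps^{10}$. There are at most $N$ steps, and $N\delta=o(1)$, so $T_i\leq C\eps^{0.9}r^{p-i}$ throughout. Each step thus changes $\nabla\sigma_{k_p}(0)$ by at most $Cr_i\delta T_i\leq C\eps^{1.7}r^p$. Since $CN\eps^{1.7}\leq\eps^{1.6}$, we obtain \eqref{H1}.
\end{proof}

\subsection{The resonant modes}\label{sec-res}

We now compute the amplitude with which the mode $k_{n+N}$ is created.

\begin{proposition}\label{prop-main}
For every $n\geq0$,
\begin{equation}\label{mainterm}
\hat a_{n+N}=-\frac{i\bar\zeta_n}{9!}\,(\Re a_{n+1})^8\,\Im(a_n\bar a_{n+1})+O(\eps^{0.08}).
\end{equation}
\end{proposition}

\begin{proof}
We compare $V_l$ with a model having only two modes. Let $A$ be the family whose only nonzero symbols are \eqref{lin} for $k=k_n$ and $k=-k_{n+1}$. Put
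$$G_l=(1-\chi_l)/|\xi|^2,\qquad A_l=\sum_{s\geq0}(AG_l)^sA=(\tau_k^l).$$
Each $\tau^l_k$ is a finite sum. Since $G_{l+1}=G_l+g_l$, we have $A_{l+1}=\sum_s(A_lg_l)^sA_l$. Thus $\tau_k^{l+1}$ is given by \eqref{W} with $\tau^l$ in place of $\sigma$. If $k$ belongs to the set $S$ of \eqref{S}, only modes $k^t\in S$ occur in this formula.

Let $l_0=\max(0,n-N/2)$ and $l_0\leq l\leq n+1$. As in the estimates of $B_l$ and of \eqref{W}, we have $\sum_{k\in S}\eps^{-|k|_l}\|\tau_k^l\|_l\leq C\eps^{0.001}$. Let $S_0=S$ and $S_l=\{k\in S:|\xi_k|\leq2r_l\}$ for $l\geq1$. Define
$$
E_l=\sum_{k\in S_l}\eps^{-|k|_l}\|\sigma_k-\tau_k^l\|_l ,
$$
where $(\sigma_k)=V_l$, taken before the reset when $l=n+1$. The resets at the levels $l_0+1,\dots,n$ do not involve $S$. We have $E_{l_0}\leq1$, and $E_{l_0}=0$ if $l_0=0$.

Let $l_0\leq l\leq n$, $k\in S_{l+1}$ and $|\xi|\leq r_{l+1}$. If $l\geq1$, then in a nonzero term of \eqref{W} all the points $\xi+\xi_{k^0}+\dots+\xi_{k^t}$ lie in the disc of radius $r_l$. So only modes of $S_l$ contribute to $\tau_k^{l+1}(\xi)$. We split $E_{l+1}$ into four contributions.
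\begin{itemize}
\item The terms with $s=0$ contribute at most $r^{0.154}E_l+C\eps^{0.6}$. Here we use \eqref{contr}, and \eqref{H1} for the linear parts of the modes $k_n$ and $-k_{n+1}$.
\item The terms with $s\geq1$ and all $k^t\in S$ contribute at most $C\eps^{0.001}E_l$.
\item The terms with some $k^t\notin S$ contribute at most $C\eps^{0.1}$. This follows from Lemma \ref{lem-gap} if $k^t\neq0$, and from \eqref{H2} if $k^t=0$.
\item The division by $1+z_l\chi_{l+1}$ contributes at most $C\delta^2$.
\end{itemize}
Hence $E_{l+1}\leq r^{0.15}E_l+C\eps^{0.1}$. Since $r^{0.15N/2}=\eps^{0.675}$, we get $E_{n+1}\leq C\eps^{0.1}$.

Now take $k=k_n-9k_{n+1}=\zeta_nk_{n+N}$, for which $|k|_{n+1}=c_4+9c_5\geq9.98$. By \eqref{ahat}, the symmetry under $U$ and $\kappa_{n+N}=\eps^9\kappa_n$,
\begin{equation}\label{compare}
\eps^{10}\hat a_{n+N}\zeta_n\kappa_n=\nabla\tau_k^{n+1}(0)+O(\eps^{10.08}r^n).
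\end{equation}
Write $a=a_n$ and $a'=a_{n+1}$. The gradient on the right is a sum over the ten arrangements $(k^0,\dots,k^9)$ of one $k_n$ and nine $-k_{n+1}$. All the proper partial sums of frequencies have modulus at least $r^n/10$, and there $G_{n+1}=|\xi|^{-2}$. Replacing $\kappa_{n+1}$ by $\kappa_n/9$ causes an error $O(\eps^{19}r^n)$. The frequencies then become $y_t\kappa_n$ with $y_t\in\{1,-1/9\}$. If $a^t\in\{a,a'\}$ is the corresponding amplitude, an arrangement contributes
$$
\eps^{10}\kappa_n\,a^0y_0\prod_{t=1}^9\frac{(\Re a^t)\,y_t}{y_0+\dots+y_{t-1}} .
$$
When $y_j=1$, the factor depending on the $y_t$ equals $(-1)^{9-j}/(j!\,(9-j)!)$. This is $-1/9!$ for $j=0$, and its sum over $j=1,\dots,9$ is $1/9!$. The total is therefore
$$
\frac{\eps^{10}\kappa_n}{9!}(\Re a')^8\,(a'\,\Re a-a\,\Re a')=-\frac{i\eps^{10}\kappa_n}{9!}(\Re a')^8\,\Im(a\bar a').
$$
Together with \eqref{compare}, this proves \eqref{mainterm}.
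\end{proof}

\begin{theorem}\label{thm-tune}
There are amplitudes such that $\hat a_p=a_p$ for all $p\geq N$, and such that $|\Re a_p|\geq2$ and $\Re(a_p^2)\geq2$ for all $p\geq0$.
\end{theorem}

\begin{proof}
Let $v_p=-\frac2{\sqrt3}(9!)^{1/9}\exp((-1)^pi\pi/6)$, and note that $4.1<(9!)^{1/9}<4.2$. Consider the amplitudes
$$
a_p=(s_p+it_p)v_p,\qquad \tfrac12\leq s_p\leq2,\quad|t_p|\leq\eps^{0.04}.
$$
They satisfy the stated inequalities, and they form a convex set $\mathcal K$ which is compact in the product topology.

Write $\hat a_p=(\hat s_p+i\hat t_p)v_p$. We have $v_{n+N}=v_n$ and $i\bar\zeta_n=(-1)^n\exp((-1)^ni\pi/6)$. So the main term of \eqref{mainterm} is always a real multiple of $v_{n+N}$, and it equals $s_ns_{n+1}^9v_{n+N}$ when $t_n=t_{n+1}=0$. Thus
$$
\hat t_{n+N}=O(\eps^{0.08}),\qquad\hat s_{n+N}=s_ns_{n+1}^9(1+o(1)).
$$
Define a map on $\mathcal K$ by $t_p'=0$ for $p<N$, $t'_p=\hat t_p$ for $p\geq N$, $s_0'=1$, and
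$$
s'_{n+1}=s_{n+1}\Big(\frac{s_{n+N}}{\hat s_{n+N}}\Big)^{1/9}=\Big(\frac{s_{n+N}}{s_n}\Big)^{1/9}(1+o(1)),\qquad n\geq0.
$$
Since $4^{1/9}<2$, it sends $\mathcal K$ into itself. It is continuous: each $\hat a_p$ depends only on $a_0,\dots,a_{p-1}$, and the series defining it converge uniformly. By the Schauder--Tychonoff theorem it has a fixed point. At this point $\hat s_p=s_p$ and $\hat t_p=t_p$ for all $p\geq N$.
\end{proof}

From now on we use these amplitudes, and $L$ is the operator \eqref{L} with the drift \eqref{drift}. Since the resets are now trivial, the $V_l$ describe $L$ exactly, in the following sense.

Let $\A$ be the algebra of absolutely convergent Fourier series on $\T^{2N}$. Let $\A_0$ consist of the $f\in\A$ with $\Delta f\in\A$. For $l\geq1$, let $\A_l$ consist of the $f\in\A$ with $\hat f(k)=0$ for $|\xi_k|>r_l$. We also adjoin a formal element $x_1$, the first coordinate on the plane. A multiplier acts on it by $gx_1=g(0)x_1-i\partial_1g(0)$, and a family $V=(\sigma_k)$ by
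$$Vx_1=-i\sum_k\partial_1\sigma_k(0)e_k.$$
In particular $\Delta x_1=0$ and $Lx_1=b_1$, the first component of $b$. Define
$$
L_l=\Delta+\chi_lV_l,\qquad Q_l=(1+g_lW_l)\,\mu_l,\qquad\mu_l=\frac{1+z_l}{1+z_l\chi_{l+1}} .
$$
Then $L_0=L$, $Q_l$ maps $\A_{l+1}$ into $\A_l$, and $h_l:=Q_lx_1-x_1=g_lW_lx_1\in\A_l$. We use the seminorms
$$
\langle f\rangle=\sum_k|\xi_k||\hat f(k)|,\qquad[f]_l=\sum_k\frac{|\xi_k||\hat f(k)|}{1+|k|_l}.
$$

\begin{proposition}\label{prop-Q}
On $\C x_1\oplus\A_{l+1}$ we have
\begin{equation}\label{inter}
L_lQ_l=(1+z_l)L_{l+1},
\end{equation}
and the range of $Q_l-1$ contains no mode with $|\xi_k|\leq r_{l+1}/2$. Moreover, $[h_l]_l\leq C\delta$, and for $f\in\A_{l+1}$,
\begin{equation}\label{Qest}
[Q_lf]_l\leq\Big(1-\frac1{2N}\Big)[f]_{l+1},\quad\langle Q_lf\rangle\leq2\langle f\rangle,\quad\|Q_lf-f\|_{\A}\leq\frac{C\langle f\rangle}{r_l}.
\end{equation}
\end{proposition}

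\begin{proof}
Since $V_l(1+g_lW_l)=W_l$ and $\Delta g_l=\chi_{l+1}-\chi_l$, we have
$$
L_l(1+g_lW_l)=\Delta+\chi_{l+1}W_l=(1+z_l\chi_{l+1})\Delta+\chi_{l+1}(W_l-z_l\Delta).
$$
Multiply on the right by $\mu_l$. On $\C x_1\oplus\A_{l+1}$, the factor $\chi_{l+1}$ annihilates the contribution of the modes that are not retained. This gives \eqref{inter}. The statement on $Q_l-1$ holds because $g_l=0$ and $\mu_l=1$ for $|\xi|\leq r_{l+1}/2$.

By \eqref{W} and \eqref{H3}, $\sum_k(1+|k|_l)\|w_k\|_l\leq C\delta$. We also have
$$|w_k(\xi)|\leq r_l|\xi|\,\|w_k\|_l,\quad|g_l|\leq Cr_l^{-2},\quad|\xi||g_l|\leq Cr_l^{-1},\quad|\mu_l-1|\leq C\delta^2,$$
and $1+|k'|_l\leq(1+|k|_l)(1+|k+k'|_l)$. These give the bound on $h_l$, the last two inequalities in \eqref{Qest}, and $[Q_lf]_l\leq(1+C\delta)[f]_l$. Finally, $[f]_l\leq(1-\frac3{4N})[f]_{l+1}$ by Lemma \ref{lem-norm}, and $N\delta=o(1)$.
\end{proof}

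\section{Global hypoellipticity}\label{sec-GH}

We turn to the conjecture. We begin with the smooth case, which does not depend on Section \ref{sec-module}.

\subsection{Operators with smooth coefficients}

\begin{theorem}\label{thm-smooth}
Let $d\geq2$ and $X_1=\omega\cdot\partial$, with any $\omega\in\R^d\setminus\{0\}$. There are smooth real vector fields $X_2,X_3$ on $\T^d$ such that $X_1^2+X_2^2+X_3^2$ is not globally hypoelliptic.
\end{theorem}

\begin{proof}
Choose linear coordinates $(t,z)\in\R\times\R^{d-1}$ with $X_1=\partial_t$. Take $c>0$ so small that $\{|t|<3c,\ |z|<4c\}$ embeds in $\T^d$. On the shell $c<|z|<3c$ use polar coordinates, with radial variable $y=|z|-2c$. Let $\beta(t)$ be a smooth real function that vanishes exactly on $[-c,c]$. Choose the fields so that
$$X_2=y\partial_y,\qquad X_3=\beta(t)\partial_y$$
near the compact set $\Sigma=\{|t|\leq c,\ y=0\}$. There the sum of squares acts on functions of $(t,y)$ as
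$$\mathcal P=\partial_t^2+(y\partial_y)^2+\beta(t)^2\partial_y^2,$$
which is elliptic in $(t,y)$ outside $\Sigma$.

Solve $\partial_t^2v+\partial_s^2v=\beta(t)^2e^{2s}v$ on $(-2c,2c)\times(0,R)$, with boundary value $1$. With $\lambda=\pi/(2c)$, the maximum principle gives
$$
0\leq v\leq1,\qquad v(t,s)\geq e^{-\lambda s}\cos\lambda t\quad\text{for }|t|\leq c.
$$
Letting $R\to\infty$ along a subsequence, we obtain a smooth solution on the half-strip with the same bounds. Let $\phi(s)\geq0$ be smooth, zero for $s\leq1$ and equal to $1$ for $s\geq2$. Set
$$
u(t,y)=\int\phi(s)v(t,s)\exp(iye^s)\,ds .
$$
In the variable $\eta=e^s$ this is the Fourier integral of the square integrable function $\phi v/\eta$. Under this transform, $y\partial_y$ becomes $-\partial_s$ and $\partial_y^2$ becomes $-e^{2s}$. Hence
$$\mathcal Pu=\int(2\phi'\partial_sv+\phi''v)\exp(iye^s)\,ds,$$
which is smooth. By ellipticity, $u$ is smooth outside $\Sigma$.

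Average $u$ in $t$ against a nonnegative bump function supported near $0$. The result has a nonnegative Fourier transform, bounded below by a positive multiple of $\eta^{-1-\lambda}$ for large $\eta$. If a function with nonnegative Fourier transform is smooth near the origin, then all the moments of the transform are finite, by Fatou's lemma. So $u$ is not smooth near $t=y=0$. Multiplying $u$ by a cut-off function equal to $1$ near $\Sigma$ gives a singular solution on $\T^d$.
\end{proof}

\subsection{Operators with analytic coefficients}

\begin{theorem}\label{thm-main}
For every sufficiently large even $N$ there are real-analytic real vector fields $X_1,\dots,X_6$ on $\T^{2N}$ with the following properties:
\begin{itemize}
\item[a)] $X_1=\omega\cdot\partial$ with $\omega$ Diophantine;
\item[b)] the $X_j$ span the same two-dimensional subspace of $\R^{2N}$ at every point;
\item[c)] there is $u\in\D(\T^{2N})$, which is not a measure, such that $\sum_jX_j^2u$ is real-analytic.
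\end{itemize}
\end{theorem}

The theorem is a consequence of the next two statements.

\begin{proposition}\label{prop-sing}
There is $u\in\D(\T^{2N})$ such that $Lu=-b_1$ and $|\hat u(k_p)|\geq\eps r^{-p}$ for every even $p\geq4$.
\end{proposition}

\begin{proof}
For $n>l$ let
$$
u_{l,n}=Q_l\cdots Q_{n-1}x_1-x_1=\sum_{j=l}^{n-1}Q_l\cdots Q_{j-1}h_j\ \in\A_l .
$$
By Proposition \ref{prop-Q}, the seminorm $[\,\cdot\,]_l$ of the $j$-th term is at most $C\delta(1-\frac1{2N})^{j-l}$. Thus $[u_{l,n}]_l\leq CN\delta$, and $(u_{0,n})_n$ is a Cauchy sequence for $[\,\cdot\,]_0$. By Corollary \ref{cor-dio}, the functions $u_{0,n}-\hat u_{0,n}(0)$ converge to some $u$ in $\D(\T^{2N})$.

We have $\|L_nx_1\|_\A\leq r_n$ and $|1+z_j|\leq2$. So \eqref{inter} gives, for fixed $l$,
\begin{equation}\label{limit}
\|L_l(x_1+u_{l,n})\|_\A\leq2^{n-l}r_n\to0\quad\text{as }n\to\infty.
\end{equation}
Taking $l=0$, we get $Lu=-b_1$.

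Let $p\geq4$ be even and put $l=p-3$, so that $\kappa_p=r^p<r_l/2$. By Proposition \ref{prop-Q}, the operators $Q_0,\dots,Q_{l-1}$ do not change the coefficient of $e_{k_p}$. Hence $\hat u_{0,n}(k_p)=\hat u_{l,n}(k_p)$. The coefficient of $e_{k_p}$ in $L_l(x_1+u_{l,n})$ is
$$
-r^{2p}\,\hat u_{l,n}(k_p)-i\partial_1\sigma_{k_p}(0)+\widehat{V_lu_{l,n}}(k_p),
$$
and it tends to $0$ by \eqref{limit}. The second term has modulus at least $(2\eps-\eps^{1.6})r^p$, by \eqref{H1} and Theorem \ref{thm-tune}. Since $|k_p|_l\leq7$, the third term is bounded by
$$
Cr_l\,[u_{l,n}]_l\sum_k(1+|k|_l)\|\sigma_k\|_l\leq CN\delta^2r^p=o(\eps)r^p .
$$
Therefore $r^{2p}|\hat u(k_p)|\geq\eps r^p$.
\end{proof}

\begin{lemma}\label{lem-sos}
There are a positive real-analytic function $\Phi$ and real-analytic real fields $X_1,\dots,X_6$, satisfying a) and b), such that $\sum_jX_j^2=2\Phi L$.
\end{lemma}

\begin{proof}
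By the Borel--Cantelli lemma, for almost every unit vector $e\in\R^2$ there is $c>0$ such that $|e\cdot\xi_k|\geq c|\xi_k|\,\|k\|^{-2N-1}$ for all $k\neq0$. By Corollary \ref{cor-dio}, the constant field $Y_1=e\cdot\nabla$ then satisfies \eqref{dio}. Let $Y_2=e^\perp\cdot\nabla$, where $\perp$ denotes rotation by $\pi/2$. For real functions $f>0$ and $\vartheta$, the squares of the two fields
$$
\sqrt f\,(\cos\vartheta\,Y_1+\sin\vartheta\,Y_2),\qquad\sqrt f\,(-\sin\vartheta\,Y_1+\cos\vartheta\,Y_2)
$$
add up to $f\,(\Delta+\nabla^\perp\vartheta\cdot\nabla)+\frac12\nabla f\cdot\nabla$.

By \eqref{drift}, $b=\nabla\varphi+\nabla^\perp\psi$ for some real trigonometric polynomials $\varphi,\psi$. Let $\Phi=Ke^{2\varphi}$, with $K$ so large that $\Phi>1$. Take the three pairs of fields given by
$$(f,\vartheta)=(1,0),\quad(\Phi-1,0),\quad(\Phi,2\psi).$$
The first pair is $Y_1,Y_2$. The six squares add up to
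$$2\Phi\Delta+2\Phi\,\nabla^\perp\psi\cdot\nabla+\nabla\Phi\cdot\nabla=2\Phi L .$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take the fields of Lemma \ref{lem-sos} and the distribution $u$ of Proposition \ref{prop-sing}. Then $\sum_jX_j^2u=-2\Phi b_1$ is real-analytic. The Fourier coefficients of $u$ are unbounded, so $u$ is not a measure.
\end{proof}

\begin{remark}
The same solution shows that this operator is not globally hypoelliptic in the analytic class or in any Gevrey class. We have not estimated $N$, and we do not know the smallest dimension in which analytic counterexamples exist. It is at least $3$. Indeed, for analytic fields on $\T^2$ the observation in the Introduction leaves two cases. Either H\"ormander's condition holds everywhere, or $X_j=f_jX_1$ for all $j$. In the second case $P=-(hX_1)^2$ with $h=(\sum_j f_j^2)^{1/2}\geq1$, and this operator is globally hypoelliptic.
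\end{remark}

\subsubsection{The associated diffusion}

For $\theta\in\T^{2N}$, let $x(t)\in\R^2$ solve
$$
dx(t)=b(\theta+\Omega x(t))\,dt+\sqrt2\,d\mathcal B(t),\qquad x(0)=0,
$$
where $\mathcal B$ is a planar Brownian motion. The drift is a finite sum of plane waves, and its frequencies are Diophantine in the sense of Corollary \ref{cor-dio}. The process $\theta+\Omega x(t)$ on $\T^{2N}$ has generator $L$.

\begin{theorem}\label{thm-diff}
\begin{itemize}
\item[a)] No probability measure $m$ on $\T^{2N}$ with $L^*m=0$ is absolutely continuous.
\item[b)] There are $\nu<1/2$ and $K>0$ such that, for every $\theta\in\T^{2N}$,
$$
\mathbb P\big(|x(t)|\geq Rt^\nu\big)\leq K/R,\qquad t\geq1,\ R>0.
$$
In particular, $x(t)/\sqrt t\to0$ in probability.
\end{itemize}
\end{theorem}

\begin{proof}
a) By approximation with trigonometric polynomials, $m(Lf)=0$ for all $f\in\A_0$. Let $l\geq1$ and $|\xi_k|\leq r_l$. By \eqref{inter} we have $m(L_le_k)=0$, that is,
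\begin{equation}\label{inv}
|\xi_k|^2m(e_k)=\sum_{k'}\chi_l(\xi_{k+k'})\,\sigma_{k'}(\xi_k)\,m(e_{k+k'}).
\end{equation}
Choosing $l$ with $r_{l+1}<|\xi_k|\leq r_l$, we find $|m(e_k)|\leq\delta/r$ whenever $0<|\xi_k|\leq r_1$.

Now apply \eqref{inv} with $k=k_p$ and $l=p-2$, so that $|\xi_k|=r_l$. The terms with $k'\neq-k$ add up to $O(\delta^2r_l^2)$. By \eqref{H1} and \eqref{H3}, the term with $k'=-k$ equals $(-\eps\Re a_p+o(\eps))r_l^2$. Hence $|m(e_{k_p})|\geq\eps$ for all $p\geq3$. The Riemann--Lebesgue lemma gives a).

b) We first determine the sign of $z_l$ for $l\geq1$. Put $\beta_k=\eps a_p\xi_k$ for $k\in Uk_p$. By \eqref{W}, \eqref{H1} and \eqref{H3}, up to an error $o(\eps^2)$ in the norm $\|\cdot\|_l$,
$$
w_0(\xi)-\sigma_0(\xi)=-\sum_{k\text{ principal}}(\beta_k\cdot\xi)\,\big(\beta_k\cdot(\xi+\xi_k)\big)\,g_l(\xi+\xi_k).
$$
Near $\xi=0$ only the modes $k\in Uk_{l+3}$ contribute, and for these $g_l(\xi+\xi_k)=|\xi+\xi_k|^{-2}$. For $y,y'\in\R^2$ we have $\sum_{\eta\in U}(\eta y\cdot\xi)(\eta y'\cdot\xi)=3(y\cdot y')|\xi|^2$. So the quadratic part of the right-hand side is
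$$-3\eps^2\big(|a_{l+3}|^2-2(\Re a_{l+3})^2\big)|\xi|^2.$$
Thus $z_l=-3\eps^2\Re(a_{l+3}^2)+o(\eps^2)\leq-\eps^2$.

Now fix $N$, and allow the constants to depend on it. We have shown that $Z_l=\prod_{i<l}(1+z_i)\leq Cr_l^\gamma$ for some $\gamma>0$. Let $l\geq1$, $|\xi_k|\leq r_l$ and $f=Q_0\cdots Q_{l-1}e_k$. By \eqref{Qest} and \eqref{inter},
$$
\|f-e_k\|_\A\leq C\sum_{i<l}\frac{2^{l-i}|\xi_k|}{r_i}\leq\frac{C|\xi_k|}{r_l},\qquad\|Lf\|_\A=Z_l\|L_le_k\|_\A\leq Cr_l^{1+\gamma}|\xi_k|.
$$
Dynkin's formula for $f$ therefore gives
$$
\big|\mathbb E\,e^{i\xi\cdot x(t)}-1\big|\leq C|\xi|\,\big(r_l^{-1}+t\,r_l^{1+\gamma}\big)
$$
for $\xi=\xi_k$. By density this holds for all $|\xi|\leq r_l$, and it is trivial for larger $\xi$. Put $\nu=1/(2+\gamma)$ and choose $l$ with $r_l$ comparable to $t^{-\nu}$. The right-hand side is then at most $C|\xi|t^\nu$. The truncation inequality for characteristic functions, applied to each coordinate of $x(t)$, gives b).
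\end{proof}

\begin{thebibliography}{99}

\bibitem{Alb} A.A. Albanese, On the global $C^\infty$ and Gevrey hypoellipticity on the torus of some classes of degenerate elliptic operators, Note Mat. 31 (2011) 1--13.

\bibitem{Ali} S. Alili, Asymptotic behaviour for random walks in random environments, J. Appl. Probab. 36 (1999) 334--349.

\bibitem{AFR} G. Ara\'ujo, I.A. Ferra, L.F. Ragognette, Global hypoellipticity of sums of squares on compact manifolds, arXiv:2005.04484.

\bibitem{AC} F. de \'Avila Silva, M. Cappiello, Time-periodic Gelfand-Shilov spaces and global hypoellipticity on $\T\times\R^n$, J. Funct. Anal. 282 (2022) 109418.

\bibitem{BCFS} V. Bach, T. Chen, J. Fr\"ohlich, I.M. Sigal, Smooth Feshbach map and operator-theoretic renormalization group methods, J. Funct. Anal. 203 (2003) 44--92.

\bibitem{Bar} D.E. Barrett, Behavior of the Bergman projection on the Diederich--Forn\ae ss worm, Acta Math. 168 (1992) 1--10.

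\bibitem{BGK} J. Bricmont, K. Gaw\c{e}dzki, A. Kupiainen, KAM theorem and quantum field theory, Comm. Math. Phys. 201 (1999) 699--727.

\bibitem{Chr1} M. Christ, Global $C^\infty$ irregularity of the $\bar\partial$-Neumann problem for worm domains, J. Amer. Math. Soc. 9 (1996) 1171--1185.

\bibitem{Chr2} M. Christ, Remarks on global irregularity in the $\bar\partial$-Neumann problem, in: Several Complex Variables, MSRI Publ. 37, Cambridge Univ. Press, 1999, pp. 161--198.

\bibitem{DFS} D. Dolgopyat, B. Fayad, M. Saprykina, Erratic behavior for 1-dimensional random walks in a Liouville quasi-periodic environment, Electron. J. Probab. 26 (2021).

\bibitem{DG} D. Dolgopyat, I. Goldsheid, Central limit theorem for recurrent random walks on a strip with bounded potential, Nonlinearity 31 (2018) 3381--3412.

\bibitem{ED} D.F. Escande, F. Doveil, Renormalization method for computing the threshold of the large-scale stochastic instability in two degrees of freedom Hamiltonian systems, J. Stat. Phys. 26 (1981) 257--284.

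\bibitem{GW} S.J. Greenfield, N.R. Wallach, Global hypoellipticity and Liouville numbers, Proc. Amer. Math. Soc. 31 (1972) 112--114.

\bibitem{HP} A.A. Himonas, G. Petronilho, Global hypoellipticity and simultaneous approximability, J. Funct. Anal. 170 (2000) 356--365.

\bibitem{HPS} A.A. Himonas, G. Petronilho, L.A.C. dos Santos, Regularity of a class of subLaplacians on the 3-dimensional torus, J. Funct. Anal. 240 (2006) 568--591.

\bibitem{Hor} L. H\"ormander, Hypoelliptic second order differential equations, Acta Math. 119 (1967) 147--171.

\bibitem{Koch} H. Koch, A renormalization group fixed point associated with the breakup of golden invariant tori, Discrete Contin. Dyn. Syst. 11 (2004) 881--909.

\bibitem{Koz} S.M. Kozlov, Averaging of differential operators with almost periodic rapidly oscillating coefficients, Mat. Sb. 107 (1978) 199--217.

\bibitem{Pet} G. Petronilho, Simultaneous reduction of a family of commuting real vector fields and global hypoellipticity, Israel J. Math. 155 (2006) 81--92.

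\bibitem{Sin} Ya.G. Sinai, Simple random walks on tori, J. Stat. Phys. 94 (1999) 695--708.

\end{thebibliography}

\end{document}
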